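# Exact Solution of the Irreversible Spin-Exchange Chain with Arbitrary Bias

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We solve the one-dimensional model with energy-lowering exchanges $ABAB\to AABB$ and $BABA\to BBAA$, for arbitrary rates $\alpha$ and $\beta$. Solutions were previously known for $\alpha=\beta$ and for $\alpha\beta=0$. The alternating-interval probabilities are expressed in terms of Kummer functions, for all times and all translation-invariant initial states. We prove that for symmetric initial states and nonzero rates, the energy of the frozen state decreases monotonically with the bias. We also obtain the full distribution of the number of exchanges and its large deviations. For equal rates, this gives a closed form for the counting statistics of trimer adsorption.

## 1. INTRODUCTION

Zero-temperature spin-exchange dynamics$^{1}$ provides some of the simplest models of freezing. When only energy-lowering moves are kept, the isotropic chain is exactly solvable.$^{2-4}$ Its interfaces then evolve as in Random Sequential Adsorption of trimers.$^{5,6}$

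Cadilhe and Privman$^{7}$ gave the two exchange directions different rates. They derived the rate equations and solved them when one rate vanishes, for alternating and random initial states. They left open the case of two unequal nonzero rates, and we know of no later solution. Subsequent studies of biased chains treated coarsening at low positive temperature.$^{8,9}$

Fluctuations are less well understood, even without bias. Krapivsky$^{10}$ reduced the counting statistics of one-dimensional adsorption to a Riccati equation. He solved it for dimers and noted that it appeared to be solvable only in that case. For longer objects he computed the variance.

In this work we solve the two-rate model for every translation-invariant initial state, determine how its frozen energy depends on the bias, and find its counting statistics. The last result includes a closed-form solution of the Riccati equation for trimers. We use three established tools: random clocks,$^{11}$ the shielding property of adsorption models,$^{6}$ and decomposition according to the first event.$^{10}$

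The model is defined in Section 2 and solved in Section 3. Section 4 treats the frozen state, and Section 5 the fluctuations. Special cases are discussed in Section 6, where we also correct the interface density given in Ref. 7.

## 2. THE MODEL

Each site of the chain holds a particle $A$ or $B$. The allowed moves are

$$ABAB\to AABB\quad(\text{rate }\alpha),\qquad BABA\to BBAA\quad(\text{rate }\beta).\tag{1}$$

We choose the unit of time so that $\alpha+\beta=1$, and write $\epsilon=\alpha-\beta$ for the bias.

A bond $BA$ will be called an interface of type 1, and a bond $AB$ an interface of type 2. We set $\lambda_1=\alpha$ and $\lambda_2=\beta$, and denote by $\bar\imath$ the type opposite to $i$. An interface of type $i$ whose two neighboring bonds are also interfaces *fires* at rate $\lambda_i$. This removes both neighbors and reverses its type. No bond ever becomes an interface, so an interface that has fired stays isolated.

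A *string* is a sequence of consecutive interfaces, and a *run* is a maximal string. Different runs evolve independently. Let $Q_{i,m}(t)$ be the density of strings of $m$ interfaces that begin with type $i$. In the notation of Ref. 7, $Q_{1,m}=P_{B,m+1}$ and $Q_{2,m}=P_{A,m+1}$. For $k\ge0$ put

$$p_k=Q_{1,2k+3},\qquad q_k=Q_{2,2k+3},\qquad r_k=Q_{1,2k+4}+Q_{2,2k+4}.\tag{2}$$

A string is destroyed when one of its own bonds, or an adjacent bond, fires. This gives$^{7}$

$$-\dot p_k=(k+\beta)p_k+\alpha r_k+2\beta p_{k+1},\tag{3}$$

$$-\dot q_k=(k+\alpha)q_k+\beta r_k+2\alpha q_{k+1},\tag{4}$$

$$-\dot r_k=(k+1)r_k+r_{k+1}+2\beta p_{k+1}+2\alpha q_{k+1}.\tag{5}$$

The same equations hold for the expected numbers of strings in a finite collection of runs. Each exchange lowers the number of interfaces by two. Their density $I(t)$, which measures the energy, therefore obeys

$$\dot I=-2(\beta p_0+\alpha q_0).\tag{6}$$

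The initial state may be any translation-invariant one. The results are simplest for stationary Markov states, in which $B$ is followed by $A$ with probability $\theta_1$, and $A$ by $B$ with probability $\theta_2$. Put $\kappa=\theta_1\theta_2$. Each type of interface then has density $\rho=\kappa/(\theta_1+\theta_2)$, and

$$p_k(0)=q_k(0)=\rho\kappa^{k+1},\qquad r_k(0)=\kappa^{k+2}.\tag{7}$$

The alternating state has $\theta_1=\theta_2=1$. The random states have $\theta_1+\theta_2=1$.

## 3. THE TWO-RATE CASE

We first fix the initial configuration. Give each interface an independent exponential clock with the rate of its type. It fires when its clock rings, provided that it and both neighbors are still present. To decide whether a bond has fired by time $t$, one follows chains of bonds with steps of length at most two and decreasing clock times. The expected number of chains of $n$ steps is at most $(4t)^n/n!$, so the process is well defined on the infinite lattice.

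Consider an initial string on bonds $1,\dots,m$, with $m\ge2$ and end types $i$ and $j$. Suppose that its run continues for $n$ further bonds on the left and $n'$ on the right. The string survives exactly when none of the bonds $0,\dots,m+1$ has fired. Until one of them fires, the bonds $\le1$ and the bonds $\ge m$ evolve independently of each other and of the interior clocks. The survival probability is therefore

$$L_{i,n}(t)\,e^{-Rt}\,L_{j,n'}(t).\tag{8}$$

Here $R$ is the sum of the rates of the $m-2$ interior interfaces. The factor $L_{i,n}$ is the probability that neither bond 0 nor bond 1 has fired, in the process where only bonds $\le1$ may fire.

In that process, bond 1 fires at time $t$ if its clock rings then and neither bond $-1$ nor bond $0$ has fired. Bond 0 fires at time $t$ if its clock rings then, the clock of bond 1 has not rung, and neither bond $-2$ nor bond $-1$ has fired. These events are exclusive, so

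$$-\dot L_{i,n}=\lambda_ie^{-\lambda_it}L_{\bar\imath,n-1}+\lambda_{\bar\imath}\,e^{-t}L_{i,n-2},\tag{9}$$

with $L_{i,n}(0)=1$ for $n\ge0$, and $L_{i,n}=0$ for $n<0$.

The differences $\phi_{i,n}=L_{i,n}-L_{i,n-1}$ also obey (9), with $\phi_{i,n}(0)=\delta_{n0}$. Iterating (9) gives $\sum_n|\phi_{i,n}|\theta^n\le e^{2\theta^2}$ for all $\theta\ge1$. We may thus insert $L_{i,n}=\sum_{k\le n}\phi_{i,k}$ in (8) and average over the initial state. For every translation-invariant state this yields

$$Q_{i,m}(t)=e^{-Rt}\sum_{n,n'\ge0}\phi_{i,n}(t)\,\phi_{j,n'}(t)\,Q_{i_n,\,m+n+n'}(0),\tag{10}$$

where $i_n=i$ for even $n$ and $i_n=\bar\imath$ for odd $n$.

It remains to find the $\phi_{i,n}$. Introduce the generating functions

$$f_i(t;\theta_1,\theta_2)=\sum_{k\ge0}\kappa^k\left(\phi_{i,2k}+\theta_i\phi_{i,2k+1}\right),\tag{11}$$

and the variables $x=\theta_1e^{-\alpha t}$, $y=\theta_2e^{-\beta t}$, $w=xy=\kappa e^{-t}$. Then (9) becomes

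$$-\dot f_1=\beta wf_1+\alpha xf_2,\qquad-\dot f_2=\beta yf_1+\alpha wf_2,\qquad f_i(0)=1.\tag{12}$$

Although three different exponentials enter (12), it can be solved in terms of Kummer's function $M(a,c;\zeta)=\sum_n(a)_n\zeta^n/[(c)_n\,n!]$. Define

$$u(w)=e^{\beta w}M\!\left(\frac{\alpha\beta}{\epsilon},\beta;\epsilon w\right),\qquad v(w)=e^{\beta w}M\!\left(\frac{\alpha^2}{\epsilon},1+\alpha;\epsilon w\right).\tag{13}$$

Let $\bar u,\bar v$ be the same functions with $\alpha$ and $\beta$ interchanged, so that $\epsilon\to-\epsilon$. The cases $\epsilon=0$ and $\alpha\beta=0$ are understood as termwise limits.

We use three standard identities:$^{12}$

$$M(a,c;\zeta)=e^\zeta M(c-a,c;-\zeta),\qquad \partial_\zeta M(a,c;\zeta)=\frac ac\,M(a+1,c+1;\zeta),$$

$$(\zeta\partial_\zeta+c)\,M(a,c+1;\zeta)=c\,M(a,c;\zeta).$$

Since $\beta-\alpha\beta/\epsilon=-\beta^2/\epsilon$, they give

$$u'-\beta u=\alpha\bar v,\qquad w\bar v'+(\beta-\alpha w)\bar v=\beta u.\tag{14}$$

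These relations say that $(f_1,f_2)=(u,y\bar v)$ solves the differential equations (12). By symmetry, so does $(xv,\bar u)$. The coefficient matrix in (12) has trace $w$, so the determinant of the two solutions is $u\bar u-wv\bar v=e^w$. Imposing the initial condition, we obtain

$$f_1=\gamma_1u(w)+\gamma_2\,x\,v(w),\qquad f_2=\gamma_1\,y\,\bar v(w)+\gamma_2\bar u(w),\tag{15}$$

$$\gamma_1=e^{-\kappa}\left[\bar u(\kappa)-\theta_1v(\kappa)\right],\qquad\gamma_2=e^{-\kappa}\left[u(\kappa)-\theta_2\bar v(\kappa)\right].\tag{16}$$

The function $\phi_{i,n}$ is the coefficient of $\theta^n$ in $f_i(t;\theta,\theta)$. *Equations (10), (15) and (16) therefore solve the model for all rates and all translation-invariant initial states.*

For a Markov state the double sum in (10) factorizes. A string beginning with type $i$ extends one step to the left with probability $\theta_i$. One ending with type $j$ extends to the right with probability $\theta_{\bar\jmath}$. Writing $\tilde f_j=f_j(t;\theta_2,\theta_1)$, we have

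$$Q_{i,m}(t)=Q_{i,m}(0)\,e^{-Rt}f_i\,\tilde f_j\qquad(m\ge2),\tag{17}$$

and (6) gives

$$I(t)=2\rho-2\rho\kappa\int_0^t\left(\beta e^{-\beta s}f_1\tilde f_1+\alpha e^{-\alpha s}f_2\tilde f_2\right)ds.\tag{18}$$

## 4. THE FROZEN STATE

In this section and the next, both rates are positive. We first obtain the frozen density without any integration. Define sequences by $a_0=b_0=1$, $c_0=0$, and

$$(k+\beta)a_k=2\beta(c_k-a_{k-1}),\qquad(k+\alpha)b_k=2\alpha(c_k-b_{k-1})\qquad(k\ge1),$$

$$(k+1)c_{k+1}=\alpha a_k+\beta b_k-c_k\qquad(k\ge0).\tag{19}$$

The first terms are $c_1=1$, $a_1=b_1=0$, and

$$c_2=-\frac12,\quad a_2=-\frac{\beta}{2+\beta},\quad b_2=-\frac{\alpha}{2+\alpha},\quad c_3=\frac16-\frac{5\alpha\beta}{3(6+\alpha\beta)}.\tag{20}$$

With $s_k=|c_k|+\max(|a_{k-1}|,|b_{k-1}|)$ and $4\alpha\beta\le1$, the recursion gives

$$|a_k|,\,|b_k|\le\frac{2s_k}{k+1},\qquad|\alpha a_k+\beta b_k|\le\frac{s_k}{k}.\tag{21}$$

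Hence $s_{k+1}=O(s_k/k)$. The series $a(w)=\sum a_kw^k$, and likewise $b(w)$ and $c(w)$, are therefore entire. They are also analytic in $\alpha$ on $(0,1)$, since the same decay holds in a complex neighborhood.

To a triple of power series $F=(F_1,F_2,F_3)$ we associate

$$\langle F\rangle_t=\sum_k\left(F_{1,k}\,p_k+F_{2,k}\,q_k+F_{3,k}\,r_k\right).$$

Let $\delta=w\,d/dw$. Equations (3)–(5) state that $-\frac{d}{dt}\langle F\rangle_t=\langle\mathcal LF\rangle_t$, where

$$\mathcal LF=\begin{pmatrix}\delta F_1+\beta(1+2w)F_1+2\beta wF_3\\ \delta F_2+\alpha(1+2w)F_2+2\alpha wF_3\\ \delta F_3+(1+w)F_3+\alpha F_1+\beta F_2\end{pmatrix}.\tag{22}$$

For $\eta=(a,b,-c/w)$, the recursion (19) is the statement $\mathcal L\eta=(\beta,\alpha,0)$. By (8), all the quantities (2) vanish exponentially as $t\to\infty$. Comparison with (6) shows that $\langle\eta\rangle_t$ is the density of exchanges that occur after time $t$. Thus

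$$I(\infty)=I(0)-2\sum_{k\ge0}\left[a_kp_k(0)+b_kq_k(0)-c_{k+1}r_k(0)\right].\tag{23}$$

For Markov states this reads

$$I(\infty)=2\rho-2\kappa\left[\rho\,a(\kappa)+\rho\,b(\kappa)-c(\kappa)\right].\tag{24}$$

Call an initial state *balanced* if $p_k(0)=q_k(0)$ for all $k$. This includes all Markov states, and all states invariant under reflection or under $A\leftrightarrow B$. We now prove the following statement.

*For every balanced initial state, $I(\infty)$ is a nonincreasing function of $|\epsilon|$ on $0\le|\epsilon|<1$. It is strictly decreasing if strings of nine interfaces have positive initial density.*

Consider first a system of two runs of $m$ interfaces, one beginning with each type. Let $p_k,q_k,r_k$ now denote expected numbers of strings. The expected total number of exchanges is $E_m=\langle\eta\rangle_0$. It is symmetric in $\alpha$ and $\beta$, so we take $\frac12<\alpha<1$.

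**The derivative of $E_m$.** Put $d=a-b$ and

$$g=\delta a/\beta=1+2c-(1+2w)a,\qquad h=\delta b/\alpha=1+2c-(1+2w)b.$$

Differentiating $\mathcal L\eta=(\beta,\alpha,0)$ with respect to $\alpha$, with $\beta=1-\alpha$, gives $\mathcal L\,\partial_\alpha\eta=(-g,h,-d)$. From $\delta c=w(\alpha a+\beta b-c)$ we find

$$\delta g=-2w(c+\beta d)-\beta(1+2w)g,\qquad\delta h=-2w(c-\alpha d)-\alpha(1+2w)h.$$

Also $\delta d=\beta g-\alpha h$ and $h-g=(1+2w)d$. Substitution in (22) gives

$$\mathcal L^2\partial_\alpha\eta=(2wc,\,-2wc,\,wd).$$

The function $\langle\partial_\alpha\eta\rangle_t$ decays exponentially and equals $dE_m/d\alpha$ at $t=0$. It can therefore be recovered from its second time derivative:

$$\frac{dE_m}{d\alpha}=\int_0^\infty t\sum_{k\ge0}\Big[2C_kZ_{k+1}+D_k(r_{k+1}-r_{k+2})\Big]dt.\tag{25}$$

Here we have summed by parts, with

$$C_k=\sum_{j\le k}c_j,\qquad D_k=\sum_{j\le k}d_j,\qquad Z_k=(p_k-q_k)-(p_{k+1}-q_{k+1}).$$

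Clearly $r_{k+1}\ge r_{k+2}$. We show that the other three factors in (25) are also nonnegative.

**The sign of $Z_k$.** By inclusion and exclusion, the expected numbers of runs of $2k+3$ interfaces beginning with types 1 and 2 are

$$X_k=p_k-r_k+q_{k+1},\qquad\bar X_k=q_k-r_k+p_{k+1}.$$

Thus $Z_k=X_k-\bar X_k$, and $Z_k(0)=0$. Equations (3)–(5) give

$$\dot X_k=-(k+\beta)X_k+\alpha(r_{k+1}-2q_{k+2}),$$

and the same equation for $\bar X_k$ with $\alpha\leftrightarrow\beta$ and $q\to p$. Subtracting,

$$\dot Z_k+(k+\beta)Z_k=\epsilon\bar X_k+\epsilon(r_{k+1}-2p_{k+2})+2\alpha\sum_{j\ge k+2}Z_j.\tag{26}$$

We have $r_{k+1}\ge2p_{k+2}$, because deleting either end of an odd string gives even strings of the two types. Since $Z_k=0$ for $2k+3>m$, downward induction in (26) proves $Z_k\ge0$. For $2k+3=m$ and $t>0$ the inequality is strict.

**The sign of $C_k$.** By (20), $\frac1{10}\le c_3\le\frac16$ and $s_3\le\frac12$. By (19) and (21), $0\le a_3,b_3\le\frac14$ and $0\le\alpha a_3+\beta b_3\le\frac16$. Hence $|c_4|\le\frac1{24}$ and $s_4\le\frac7{24}$. For $k\ge4$, (21) gives

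$$|c_{k+1}|\le\tfrac15\left(|c_k|+\tfrac14s_k\right),\qquad s_{k+1}\le|c_{k+1}|+\tfrac25s_k.$$

By induction, $|c_k|\le\frac1{24}\left(\frac{11}{20}\right)^{k-4}$ and $s_k\le\frac7{24}\left(\frac{11}{20}\right)^{k-4}$. Consequently

$$\sum_{k\ge4}|c_k|\le\frac5{54},\tag{27}$$

and $C_k>0$ for all $k\ge1$.

**The sign of $D_k$.** Let $H_n=\sum_{k\le n}h_k$. The coefficients $h_k=kb_k/\alpha$ satisfy $h_0=h_1=0$ and, for $k\ge2$,

$$h_k=\omega_k-\mu_kh_{k-1},\qquad\omega_k=\frac{2kc_k}{k+\alpha},\qquad\mu_k=\frac{2k\alpha}{(k+\alpha)(k-1)}.$$

It follows that

$$H_n=\sum_{j=2}^n\omega_j\left(1-\mu_{j+1}+\mu_{j+1}\mu_{j+2}-\cdots\right),$$

where each alternating sum stops at index $n$. Since $0<\mu_k\le\frac34$ for $k\ge3$, each bracket lies in $[\frac14,1]$. Moreover $\omega_2\le-\frac23$, $0<\omega_3\le\frac27$, and $|\omega_j|\le2|c_j|$. With (27) we obtain

$$H_n\le-\frac16+\frac27+\frac5{27}<\frac8{25}\qquad(n\ge2).\tag{28}$$

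For $n=3$ we need a sharper bound. Using $c_3\le\frac16$ directly,

$$H_3\le\frac{5\alpha-4}{(2+\alpha)(3+\alpha)}\le\frac\epsilon6.\tag{29}$$

Now sum the coefficients of $\delta d=-\epsilon h-\beta(1+2w)d$ up to order $n$:

$$(n+\beta)D_n=\sum_{k\le n-2}D_k+\epsilon D_{n-1}-\epsilon H_n.\tag{30}$$

We have $D_0=D_1=0$ and $D_2=2\epsilon/(6+\alpha\beta)\ge8\epsilon/25$. For $n=3$, (30) reads $(3+\beta)D_3=\epsilon(D_2-H_3)$, which is positive by (29). For $n\ge4$ the sum in (30) contains $D_2$, which exceeds $\epsilon H_n$ by (28). Induction gives $D_n>0$ for all $n\ge2$.

**Completion of the proof.** Equation (25) now shows that $dE_m/d\alpha\ge0$. The inequality is strict for $m=9$, because of the term $C_2Z_3$. It is strict for $m\ge10$, because of the term $D_2(r_3-r_4)$.

A translation-invariant state is a mixture of the alternating state and a state whose runs are all finite. In a balanced state, the two types of run of each odd length $m\ge3$ have equal densities. The two types of run of each even length evolve identically, up to reflection combined with $A\leftrightarrow B$. The finite runs therefore contribute a combination of the $E_m$ with nonnegative weights independent of $\alpha$.

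By (23), the alternating state contributes $\lim_mE_m/(2m)$. This limit is nondecreasing and analytic in $\alpha$. It is not constant, as the endpoint values in Section 6 show, so it is strictly increasing. This proves the statement.

The balance condition cannot simply be dropped. A single run of seven interfaces beginning with type 2 undergoes $2-\alpha/(2+\alpha)$ exchanges on average, and this decreases with $\alpha$.

## 5. FLUCTUATIONS

Consider one run with $n$ interior interfaces, that is, $n+2$ in all, whose second interface has type $i$. Let $N(t)$ be the number of exchanges up to time $t$, and let $W_{i,n}(t)$ be the mean of $z^{N(t)}$, for $z>0$. These functions determine the distribution of the energy for any finite initial configuration.

In this section $x$ and $y$ are free variables, and $w=xy$. Define a $2\times2$ matrix $G$ by

$$G_{ij}(t;x,y)=\sum W_{i,n}(t)\,x^{n_1}y^{n_2}.$$

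The sum is over runs with $n\ge0$ whose second and next-to-last interfaces have types $i$ and $j$. The exponents $n_1,n_2$ count the interior interfaces of each type. We also need the matrices

$$\Gamma=\begin{pmatrix}x&1\\1&y\end{pmatrix},\quad J=\begin{pmatrix}-y&1\\1&-x\end{pmatrix},\quad E=\begin{pmatrix}\beta y&0\\0&\alpha x\end{pmatrix},\quad S=\begin{pmatrix}\beta x&1\\1&\alpha y\end{pmatrix}.$$

At $t=0$ all $W_{i,n}$ equal 1, so $G=\Gamma/(1-w)=J^{-1}$.

The first exchange splits the run into two independent parts. Suppose that the interface which fires has type 1, with weight $z\alpha x$. If it is the first or second interior interface, the part to its left has weight $\Gamma_{i2}$. Otherwise that part has weight $wG_{i2}$. The right part and the other type are treated in the same way. The backward equation is thus

$$\left(\partial_t+\alpha x\partial_x+\beta y\partial_y\right)G=z\,(\Gamma+wG)\,E\,(\Gamma+wG).\tag{31}$$

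Along the characteristic $(t-s,\,xe^{-\alpha s},\,ye^{-\beta s})$, the left side is $\delta G$, where now $\delta=-d/ds$. Let the matrices $\Phi,\Pi$ solve, along this characteristic, the linear system

$$\delta\Phi=E\,\Pi,\qquad\delta\Pi=zwS\,\Phi,\qquad\Phi=0,\ \ \Pi=\mathbb 1\ \text{ at }s=t.\tag{32}$$

*The solution of (31) is then given by the values at $s=0$ of*

$$G=VU^{-1},\qquad V=\Pi+z\Gamma\Phi,\qquad U=(1-zw)\Phi+J\Pi.\tag{33}$$

To verify this, use the identities

$$\Gamma J=(1-w)\mathbb 1,\qquad\delta J=-E,\qquad\Gamma E\Gamma-\delta\Gamma=wS,\qquad JS=\mathbb 1-E\Gamma.$$

They show that $\Psi=\Gamma U+wV$ equals $\Pi+\Gamma\Phi$, and that

$$\delta V=z\Gamma E\Psi,\qquad\delta U=-zwE\Psi.\tag{34}$$

Hence $VU^{-1}$ satisfies (31). It equals $J^{-1}$ at $s=t$, so it coincides with $G$ for small $x,y$.

The coefficients in (32) are integrable on $0\le s<\infty$. The solution therefore extends to $t=\infty$, and $U,V$ are entire in $x,y,z$. The scaling $(x,y)\to(\sigma x,y/\sigma)$ multiplies $U$ on both sides by $\mathrm{diag}(\sigma^{-1/2},\sigma^{1/2})$. Thus $\det U$ depends on $x$ and $y$ only through $w$.

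We now take $t=\infty$ and show that

$$\Lambda(z)\equiv\lim_{n\to\infty}\frac1n\ln W_{i,n}(\infty)=-\frac12\ln w_*(z),\tag{35}$$

where $w_*(z)$ is the smallest positive zero of $\det U$.

Let $W_n^-$ and $W_n^+$ be the smaller and the larger of $W_{1,n},W_{2,n}$, and put $\chi=z\min(\alpha,\beta)$. Keeping just one choice of the first exchange gives

$$W^-_{n+n'+5}\ge\frac{\chi\,W^-_nW^-_{n'}}{n+n'+5},\qquad W^-_{n+3}\ge\frac{\chi\,W^+_n}{n+3}.$$

The first inequality says that $\ln W^-_{n-5}$ is superadditive up to an error $O(\ln n)$. Such a sequence, divided by $n$, has a limit,$^{13}$ which here is finite. The second inequality shows that the limit is the same for both types.

Each entry of $G$ is a series in $w$ with positive coefficients, apart from a factor $x$ or $y$. Its radius of convergence is $e^{-2\Lambda}$, and by Pringsheim's theorem it is singular at that point. Hence $\det U$ vanishes there. By (34), $U$ and $V$ never have a common null vector. The relation $V=GU$ then excludes any smaller positive zero, which proves (35).

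This zero is simple. If $U=0$ at $w_*$, then $\delta U=-zw^2EV$ with $V$ invertible. The pole of $G$ would be diagonal, contradicting the singularity of $G_{12}$. So $U$ has rank one, with a null vector $e$. Since $G$ is symmetric, $V^TU=U^TV$, and $Ve$ is a left null vector of $U$. By (34),

$$(Ve)^T(\delta U)\,e=-zw^2\,(Ve)^TE\,(Ve)<0,$$

so the derivative of $\det U$ does not vanish.

Being convex in $\ln z$, $\Lambda$ is continuous, and the implicit function theorem now makes it analytic for all $z>0$. The Gärtner–Ellis theorem$^{14}$ applies. *The number of exchanges per bond, $N(\infty)/n$, obeys a large deviation principle with rate function $\sup_{z>0}\left[\nu\ln z-\Lambda(z)\right]$ at the value $\nu$.*

For equal rates the result is explicit. Set $x=y=\xi$ and apply all matrices to the vector $(1,1)$. Then (32) reduces to Weber's equation

$$\varphi''=z\left[(1+\xi)^2-1\right]\varphi,\tag{36}$$

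and (33) becomes

$$\sum_{n\ge0}W_n(t)\,\xi^n=\frac{\varphi'+z(1+\xi)\varphi}{(1-\xi)\varphi'+(1-z\xi^2)\varphi}.\tag{37}$$

The solution $\varphi$ is fixed by $\varphi=0$ and $\varphi'=1$ at the point $\xi e^{-t/2}$. For the frozen state,

$$\varphi(\xi)=\psi_0(1)\,\psi_1(1+\xi)-\psi_1(1)\,\psi_0(1+\xi),$$

$$\psi_l(\zeta)=\zeta^l\,e^{-\sqrt z\,\zeta^2/2}\,M\!\left(\frac{1+2l-\sqrt z}{4},\ l+\frac12;\ \sqrt z\,\zeta^2\right),\qquad l=0,1.\tag{38}$$

Then $\Lambda=-\ln\xi_*$, where $\xi_*$ is the first positive zero of the denominator in (37). This solves the counting problem for trimers, the case $b=2$ of Ref. 10.

## 6. DISCUSSION

The general solution contains the known special cases. For $\alpha=\beta$ we have $u=e^{w/2}\cosh\sqrt w$ and $v=e^{w/2}\sinh\sqrt w/\sqrt w$. For the alternating state, (18) then gives Privman's value$^{2}$

$$I(\infty)=1-2e^{-4}\int_1^2e^{\zeta^2}d\zeta\simeq0.450898.$$

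The same integral follows from (37) by differentiating $\xi_*$ at $z=1$.

For $\beta=0$ we have $f_2=e^{w-\kappa}$ and $f_1=1+(f_2-1)/\theta_2$. Equation (17) reproduces the probabilities found in Ref. 7 for intervals of three or more sites. The interface density, however, is

$$I(t)=\rho\left\{1+\exp\left[2\kappa\left(e^{-t}-1\right)\right]\right\},\tag{39}$$

which differs from Eqs. (37)–(38) of that preprint. Its Eqs. (5)–(6) omit the reversed interface left on the central bond, and so remove three interfaces per exchange instead of two.

The limit of strong bias is singular. As $\beta\to0$, (19) gives

$$a=1,\qquad c=1-e^{-w},\qquad wb=\tfrac32-2e^{-w}+\tfrac12e^{-2w}.$$

For the alternating state, the frozen density (24) therefore falls strictly from $0.450898$ at equal rates toward

$$\tfrac12\left(1-e^{-2}\right)\simeq0.432332.$$

At $\beta=0$ it jumps to $\frac12(1+e^{-2})\simeq0.567668$, by (39). The difference comes from the blocks $BABA$ that survive the fast exchanges. Any positive $\beta$ removes them, on the time scale $1/\beta$. Thus partial bias gives a better ordered frozen state than isotropic exchange, while full bias gives a worse one.

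In summary, we have solved the irreversible exchange model for arbitrary rates, proved that its frozen energy is monotone in the bias, and obtained its counting statistics. All these results concern energy-lowering moves only. The dynamical exponent $z=4$ proposed in Ref. 7 for positive temperatures is not addressed here.
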